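\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Kc}{K^{\mathbb C}}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
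\newcommand{\wt}{\widetilde}

\begin{document}

\title[An Oka principle for twistor lifts]{An Oka principle for twistor lifts of harmonic maps into symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each of the homogeneous twistor spaces $Z$ of a compact symmetric space, we determine which harmonic maps from a Riemann surface have a $J_2$-holomorphic lift into $Z$. The only obstruction is topological: off a discrete set, any continuous lift which makes the differential complex linear can be deformed into a $J_2$-holomorphic lift that extends to the whole surface. The obstruction depends only on a nilpotent orbit and a finite monodromy group, and all values of these invariants occur. We make the answer explicit for $G_2/\SO(4)$.
\end{abstract}

\maketitle

\section{Introduction}

Twistor theory replaces the harmonic map equation by a Cauchy--Riemann equation. To a compact inner symmetric space $N=G/K$, F.~E.~Burstall and J.~H.~Rawnsley \cite{BR} attached finitely many \emph{canonical twistor spaces}. These are flag manifolds $Z$ of $G$ which fibre over $N$ and carry an almost complex structure $J_2$ whose holomorphic curves project to harmonic maps. Such a projection $\varphi$ is \emph{nilconformal}, that is, $\varphi_z$ is nilpotent in the complexified Lie algebra of $G$.

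M.~Svensson and J.~C.~Wood \cite{SW2} proved that, conversely, every nilconformal harmonic map into $G_2/\SO(4)$ lifts to at least one of its three canonical twistor spaces. They had earlier treated the classical inner symmetric spaces \cite{SW1}, extending Burstall's work on Grassmannians \cite{Bu}. For the Cayley plane, N.~Correia, R.~Pacheco and Svensson \cite{CPS} used nilpotent orbits to construct lifts into one particular twistor space. In all these results the twistor space is selected by the construction. We ask instead which harmonic maps lift to an arbitrary \emph{prescribed} twistor space.

Each point of $Z$ determines a space of $(1,0)$-vectors at its image in $N$. Call a continuous lift $\psi$ of $\varphi$ \emph{formal} if $\varphi_z$ is everywhere of type $(1,0)$ for $\psi$. This condition involves no derivative of $\psi$. For a complex tangent vector $e$ of $N$, let $Z_e$ be the projective variety of those points of the fibre of $Z$ for which $e$ has type $(1,0)$. If $\varphi:M\to N$ is harmonic and nilconformal then, on the complement $M_\varphi$ of a discrete set, $\varphi_z$ is conjugate to a single vector $e$, the \emph{type} of $\varphi$. Loops in $M_\varphi$ permute the connected components of $Z_e$ through a finite \emph{monodromy group} $\Gamma_\varphi$, which does not depend on $Z$; see \S\ref{sub:monodromy}. Riemann surfaces are connected, and may be compact or not; discrete sets are closed.

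\begin{theorem}\label{th:main}
Let $N=G/K$ be a symmetric space with $G$ compact and semisimple and $K$ connected. Let $Z$ be any of the twistor spaces of \S\ref{sub:twistor}, for instance any canonical one. For a harmonic map $\varphi:M\to N$ from a Riemann surface, the following are equivalent:
\begin{enumerate}
\item[(i)] $\varphi$ has a $J_2$-holomorphic lift $M\to Z$;
\item[(ii)] $\varphi$ has a formal lift into $Z$ on the complement of a discrete set;
\item[(iii)] $\varphi$ is nilconformal, of type $e$ say, and $\Gamma_\varphi$ preserves a connected component of $Z_e$.
\end{enumerate}
Suppose that these hold, and let $M'\subset M_\varphi$ be non-compact with $M\setminus M'$ discrete. Then every formal lift on $M'$ is homotopic, through formal lifts, to the restriction of a $J_2$-holomorphic lift defined on all of $M$. The homotopy classes correspond bijectively to the connected components of $Z_e$ preserved by $\Gamma_\varphi$.
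\end{theorem}

The main theorem of \cite{SW2} follows in a few lines (Remark \ref{re:recover}). Outer symmetric spaces are allowed, with $J_2$ read as an $f$-structure. Every pair $(e,\Gamma)$ comes from a harmonic map (Proposition \ref{pr:realize}), and the monodromy obstructs lifts already for $G_2/\SO(4)$ (Corollary \ref{co:G2}).

The stabilizer of $e$ need not fix a point of $Z_e$, so we do not look for a formula for the lift. Instead we regard $\varphi_z$ as a nilpotent element over the field of meromorphic functions on $M$, and a lift as a rational point of a twisted form of $Z_e$. A transverse slice of the kind used by P.~Slodowy \cite{Sl} reduces the problem to smooth varieties introduced by C.~De Concini, G.~Lusztig and C.~Procesi \cite{DLP}. We show that the twisted forms of their components have rational points. One step is the rational connectedness of these components. Outside type $E_8$ this is close to known results on affine pavings \cite{DLP,DM,Xue}; we prove what we need directly. The argument uses the classification of nilpotent orbits.

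We fix notation in \S\ref{sec:prelim}. In \S\ref{sec:lifts} we deduce Theorem \ref{th:main} from an algebraic statement, Theorem \ref{th:alg}. Consequences and examples are in \S\ref{sec:examples}, and the algebraic statement is proved in \S\ref{sec:Lie}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The twistor spaces}\label{sub:twistor}
Let $G$ be a compact connected semisimple Lie group with an involution $\theta$, and let $K$ be the identity component of the fixed group. We write $\g=\kk\oplus\p$ for the eigenspace decomposition of the \emph{complexified} Lie algebra.

Choose $\xi$ in the Lie algebra of $K$, and let $H$ be its centralizer in $K$. Let $\kk^+,\kk^0,\kk^-$ and $\p^+,\p^0,\p^-$ be the sums of the eigenspaces of $\ad\xi/\ii$ with positive, zero and negative eigenvalues. The \emph{twistor space} defined by $\xi$ is $Z=G/H\to N$, with the invariant distribution $T^{1,0}Z$ which equals $\p^+\oplus\kk^-$ at the base point. A map $\psi:M\to Z$ is \emph{$J_2$-holomorphic} if $\psi_z\in T^{1,0}Z$.

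When $\xi$ is a canonical element with $\Ad\exp\pi\xi=\theta$, these are the canonical twistor spaces and the structure $J_2$ of \cite{BR}; see \cite[\S7.1]{SW2}. If $\p^0\ne0$, we have an $f$-structure as in \cite{Ra} instead of an almost complex structure.

The fibre of $Z$ is $K/H=\Kc/Q$, where $Q$ is the parabolic subgroup with Lie algebra $\kk^0\oplus\kk^+$. It preserves $\p^+$, and for $e\in\p$ we set
\[
Z_e=\{kQ\in\Kc/Q:\ e\in k\,\p^+\}.
\]

\subsection{Nilpotent elements}\label{sub:nilp}
We use the following facts from \cite{KR}. The group $\Kc$ has finitely many nilpotent orbits in $\p$. Each nilpotent $e\in\p$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$ which is \emph{normal}, i.e., $h\in\kk$ and $f\in\p$. In particular, the orbits are cones. We write $\lambda:\C^*\to\Kc$ for the one-parameter subgroup generated by $h$, and $\kk(j),\p(j)$ for the eigenspaces of $\ad h$.

The stabilizer $\Kc_{[e]}$ of $\C e$ is the product of a connected unipotent group and a group centralizing $h$. Its component group $A_e=\pi_0(\Kc_{[e]})$ acts on $\pi_0(Z_e)$.

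\subsection{Rational points}
Let $F\supset\C$ be a field of cohomological dimension at most one. The following results of Steinberg and Springer are in \cite[III.2.3--2.4]{Se}.
\begin{enumerate}
\item[(F1)] Every homogeneous space of a connected linear algebraic group over $F$ has an $F$-point.
\item[(F2)] For any linear algebraic group $R$ over $F$, the map $H^1(F,R)\to H^1(F,R/R^0)$ is bijective.
\end{enumerate}
Components of $F$-varieties are always taken over $\overline F$. We call a component \emph{stable} if the Galois group preserves it.

The next lemma is well known.

\begin{lemma}\label{le:cd}
The field of meromorphic functions on a Riemann surface $M$ has cohomological dimension at most one.
\end{lemma}

\begin{proof}
Finite extensions of this field correspond to finite branched coverings of $M$. So a continuous homomorphism from its Galois group to a finite group $\Delta$ comes from a homomorphism $\pi_1(M\setminus D)\to\Delta$, with $D$ discrete and non-empty. As $\pi_1(M\setminus D)$ is free, the homomorphism lifts through any surjection $\Delta'\to\Delta$ of finite groups. This lifting property gives the result \cite[I.3.4]{Se}.
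\end{proof}

An irreducible complex variety is \emph{rationally connected} if two general points of a smooth projective model lie on a rational curve. Unirational varieties have this property, it passes to images under dominant maps, and smooth projective varieties with it are simply connected \cite[Ch.~4]{De}. We also need the theorem of T.~Graber, J.~Harris and J.~Starr \cite{GHS}.
\begin{enumerate}
\item[(G)] A projective, geometrically rationally connected variety over the function field of a complex algebraic curve has a rational point. If a dominant map of irreducible complex varieties has rationally connected target and general fibre, then its source is rationally connected.
\end{enumerate}

\section{Harmonic maps and their lifts}\label{sec:lifts}

\subsection{Type and monodromy}\label{sub:monodromy}
Given $\varphi:M\to N$, pull back the bundle $G\to N$ with its canonical connection, and complexify. The $(0,1)$-part of the connection makes the result a holomorphic principal $\Kc$-bundle $P$. The map $\varphi$ is harmonic precisely when $\partial\varphi$ is a holomorphic one-form with values in $P\times_{\Kc}\p$ \cite{BR}. Lifts of $\varphi$ into $Z$ are the same as sections of $P/Q$.

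\begin{definition}
A continuous lift $\psi$ is \emph{formal} if $\varphi_z\in g\,\p^+$ wherever $\psi=gH$.
\end{definition}

\begin{lemma}[cf.\ \cite{BR,Ra}]\label{le:J2}
A lift is $J_2$-holomorphic if and only if it is formal and is a holomorphic section of $P/Q$.
\end{lemma}

\begin{proof}
Write $\psi=gH$ locally and put $\alpha=g^{-1}\mathrm dg$. The condition $\psi_z\in T^{1,0}Z$ says that $\alpha_z^{\p}\in\p^+$ and $\alpha_z^{\kk}\in\kk^0\oplus\kk^-$. The first inclusion says that $\psi$ is formal. The conjugate of the second says that $\alpha^{\kk}_{\bar z}$ lies in the Lie algebra of $Q$, which means that $gQ$ is holomorphic.
\end{proof}

Let $\varphi$ be harmonic and nilconformal. The set on which $\varphi_z$ lies in the closure of a given nilpotent orbit is analytic, so it is discrete or all of $M$. Hence, as observed in \cite{CPS}, there is one orbit $\OO=\Kc e$ such that the set $M_\varphi$ where $\varphi_z\in\OO$ has discrete complement. We call $e$ the \emph{type} of $\varphi$.

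Over $M_\varphi$, the frames in which $\varphi_z\in\C e$ form a principal $\Kc_{[e]}$-bundle $P_e\subset P$. Dividing by the identity component gives a principal $A_e$-covering of $M_\varphi$.

\begin{definition}
The \emph{monodromy group} $\Gamma_\varphi$ is the image of the resulting homomorphism $\pi_1(M_\varphi)\to A_e$. It is defined up to conjugacy.
\end{definition}

Formal lifts over subsets of $M_\varphi$ are the continuous sections of the fibre bundle associated to $P_e$ with fibre $Z_e$. Each of them induces a section of the finite covering $\Pi\to M_\varphi$ with fibre $\pi_0(Z_e)$.

\subsection{Construction of the lifts}
The following result is proved in \S\ref{sec:Lie}.

\begin{theorem}\label{th:alg}
{\rm(a)} For nilpotent $e\in\p$, every connected component of $Z_e$ is simply connected.

{\rm(b)} Let $F\supset\C$ have cohomological dimension at most one, and let $x\in\p\otimes F$ be nilpotent. Then every stable connected component of $Z_x$ has an $F$-point.
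\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{le:J2} shows that (i) implies (ii). If (ii) holds, then $\varphi$ is nilconformal, because $\p^+$ consists of nilpotent elements. The formal lift gives a section of $\Pi$ off a discrete set. The fundamental group of the complement of a discrete set in $M_\varphi$ maps onto $\pi_1(M_\varphi)$, so such sections correspond to the fixed points of $\Gamma_\varphi$ in $\pi_0(Z_e)$. This gives (iii).

To prove that (iii) implies (i), we show that \emph{every section $\sigma$ of $\Pi$ is induced by a $J_2$-holomorphic lift defined on $M$}. Let $F$ be the field of meromorphic functions on $M$. The bundle $P$ has a meromorphic section. Indeed, if $M$ is non-compact, $P$ is trivial by Grauert's theorem; if $M$ is compact, $P$ is algebraic and (F1) applies. Using this section and a non-zero meromorphic one-form $\eta$, write $\partial\varphi=x\,\eta$. Then $x$ is an $F$-point of $\OO$.

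Let $\wt\OO\to\OO$ be the finite \'etale covering with fibre $\pi_0(Z_v)$ over $v$. Off a discrete set, $\sigma$ is a holomorphic lift of $x$ to $\wt\OO$. Its affine coordinates are single-valued and algebraic over $F$, so they are meromorphic on $M$. Thus $\sigma$ is an $F$-point of $\wt\OO$ over $x$, that is, a stable connected component of $Z_x$.

By Lemma \ref{le:cd} and Theorem \ref{th:alg}(b), this component has an $F$-point, which is a meromorphic section $\psi$ of $P/Q$. Since the fibre is projective and $M$ has dimension one, $\psi$ is holomorphic on all of $M$. It is formal off a discrete set, hence everywhere, and it induces $\sigma$. By Lemma \ref{le:J2} it is $J_2$-holomorphic.

Finally, homotopic formal lifts on $M'$ induce the same section of $\Pi$. Conversely, those which induce a given section are the sections of a bundle whose fibre is connected and, by Theorem \ref{th:alg}(a), simply connected. They are all homotopic because $M'$ has the homotopy type of a graph. The last two assertions follow.
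\end{proof}

\begin{remark}
The non-compactness of $M'$ is needed. For a constant map from a compact surface, the formal lifts are all the continuous maps into $K/H$, and their degrees can be negative.
\end{remark}

\section{Consequences and examples}\label{sec:examples}

\subsection{Using the criterion}

\begin{remark}\label{re:recover}
We explain how to recover the existence theorem of \cite{SW2}. Let $\theta$ be inner and let $(e,h,f)$ be a normal triple. After conjugation, $h$ lies in the complexified Lie algebra of a maximal torus of $K$. Choose simple roots of $\g$ for which $h$ is dominant. Let $\xi$ be the canonical element on which the simple roots of $\p$ take the value $\ii$ and the others vanish. Then $\p(2)\subset\p^+$. If $L$ is the centralizer of $h$ in $\Kc$, the connected set $LQ/Q$ therefore lies in $Z_e$. By \S\ref{sub:nilp}, the component containing it is preserved by all of $A_e$, so (iii) holds for this twistor space.
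\end{remark}

\begin{corollary}
Let $\varphi$ be harmonic and nilconformal. Suppose that, at one point of $M_\varphi$, the vector $\varphi_z$ has type $(1,0)$ for some point of $Z$. Then $\varphi$ acquires a $J_2$-holomorphic lift into $Z$ on a branched covering of $M$ of degree at most $|\pi_0(Z_e)|$. No covering is needed if $M_\varphi$ is simply connected or $A_e$ is trivial.
\end{corollary}

\begin{proof}
Here $Z_e\neq\emptyset$. Complete a connected component of $\Pi$ to a branched covering of $M$, and apply Theorem \ref{th:main} to the pull-back of $\varphi$.
\end{proof}

There are no restrictions on the two invariants.

\begin{proposition}\label{pr:realize}
For every nilpotent $e\in\p$ and every subgroup $\Gamma\subset A_e$, there is a harmonic map $\C\to N$ of type $e$ with monodromy group $\Gamma$.
\end{proposition}

\begin{proof}
We may assume that $e\ne0$. Choose a Galois extension of $F=\C(z)$ with group $\Gamma$. By (F2) the corresponding $A_e$-torsor lifts to a $\Kc_{[e]}$-torsor. By (F1) we have $H^1(F,\Kc)=1$, so this torsor is the fibre of $\Kc$ over an $F$-point of $\Kc/\Kc_{[e]}\subset\PP(\p)$. Represent that point by a polynomial $x:\C\to\p$.

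Now apply the construction of \cite{DPW}, with loop parameter $\zeta$. Solve $\Psi^{-1}\mathrm d\Psi=\zeta^{-1}x\,\mathrm dz$ and factorize $\Psi=\Phi b$ in the twisted loop group, where $\Phi$ has values in loops in $G$ and $b=b_0+\zeta b_1+\cdots$. Then $g=\Phi|_{\zeta=1}$ frames a harmonic map $\varphi$, and $\alpha=g^{-1}\mathrm dg$ satisfies
\[
\alpha^{\p}_z=\Ad(b_0)x,\qquad \alpha^{\kk}_{\bar z}=-(b_0)_{\bar z}\,b_0^{-1}.
\]
So $gb_0$ is a holomorphic section of $P$ in which $\varphi_z=x$.
\end{proof}

\subsection{The three twistor spaces of $G_2/\SO(4)$}
Here $\Kc=(\SL_2\times\SL_2)/\{\pm1\}$, and $\p$ is the space of polynomials which are cubic in $(a,b)$ and linear in $(u,v)$. For the twistor spaces $T_1,T_2,T_3$ of \cite{SW2}, the space $\p^+$ is, respectively,
\[
\langle a^3u,\,a^2bu,\,ab^2u,\,b^3u\rangle,\qquad
\langle a^3u,\,a^2bu,\,a^3v,\,a^2bv\rangle,\qquad
\langle a^3u,\,a^2bu,\,ab^2u,\,a^3v\rangle.
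\]
Every nilpotent element is conjugate into one of these, and linear changes of variables give the five non-zero normal forms below.

Let $\ell$ and $w$ denote linear forms in $(a,b)$ and $(u,v)$, up to scale. Then $(T_1)_e$ consists of the $w$ which divide $e$, and $(T_2)_e$ of the $\ell$ whose square divides $e$. The variety $(T_3)_e$ consists of the pairs $(\ell,w)$ such that $\ell$ divides $e$ and $\ell^3$ divides $e$ modulo $w$. This gives the following table.
\[
\begin{array}{c|ccc}
e&(T_1)_e&(T_2)_e&(T_3)_e\\ \hline
a^3u&\text{a point}&\text{a point}&\PP^1\\
a^2bu&\text{a point}&\text{a point}&\text{two points}\\
ab(a+b)u&\text{a point}&\emptyset&\text{three points}\\
a^2bu+a^3v&\emptyset&\text{a point}&\text{a point}\\
ab^2u+a^3v&\emptyset&\emptyset&\text{a point}
\end{array}
\]
The two points in the second row are the double and the simple factor of the cubic, so $A_e$ fixes each. It permutes the three points in the third row by the full symmetric group.

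\begin{corollary}\label{co:G2}
A non-constant nilconformal harmonic map into $G_2/\SO(4)$ has a $J_2$-holomorphic lift into $T_s$ exactly when its entry in the table is non-empty, with one exception. A map of type $ab(a+b)u$ lifts into $T_3$ if and only if its monodromy fixes one of the three factors of the cubic. \qed
\end{corollary}

For example, take $x=(a^3-zb^3)u$ in the proof of Proposition \ref{pr:realize}. The resulting map lifts into $T_3$ near every $z\neq0$, but not globally.

\section{Proofs of the algebraic statements}\label{sec:Lie}

Throughout, $F\supset\C$ has cohomological dimension at most one unless we say otherwise.

\subsection{Reduction to smooth varieties}
Let $\m$ be a complex reductive Lie algebra with an $\mathfrak{sl}_2$-triple $(e,h,f)$ which is \emph{even}, i.e., $\ad h$ has even eigenvalues. Let $L$ be the centralizer of $h$ in the adjoint group, and put $V=\m(2)$. The orbit $V^0=Le$ is open in $V$. For a point $x$ of $V^0$, let $\B(x)$ be the variety of Borel subalgebras which contain $h$ and $x$.

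Fix a Borel subgroup $B\subset L$. For a $B$-stable subspace $U\subset V$, put
\[
X_U(x)=\{lB\in L/B:\ x\in lU\},\qquad X_U=X_U(e).
\]
These varieties are smooth, being general fibres of $L\times_BU\to V$. The Borel subalgebras containing $h$ form finitely many copies of $L/B$. So $\B(x)$ is a disjoint union of varieties $X_U(x)$, with $U$ of the form $\mathfrak b\cap V$.

We quote two facts from \cite{DLP}. The variety $\B(e)$ has no homology in odd degrees. The Springer fibre of $e$, which consists of all Borel subalgebras containing $e$, is partitioned $L_e$-equivariantly into vector bundles over the components of $\B(e)$.

\begin{proposition}\label{pr:key}
Every component of $\B(e)$ is rationally connected. For $x\in V^0(F)$, every stable component of $\B(x)$ has an $F$-point.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:alg}, given Proposition \ref{pr:key}]
The Jacobson--Morozov argument works over any field of characteristic zero, and gives a normal triple $(x,h,y)$ over $F$. Fix a maximal torus of $H$, with complexification $T$. Maximal split tori are conjugate under $\Kc(F)$, so we may assume that $\lambda$ takes values in $T$. In particular, $h$ is defined over $\C$. The element $x$ lies in the open orbit of the centralizer of $h$ on $\p(2)$. So over $\overline F$ the whole triple is conjugate to a complex one, and geometric statements about it can be checked over $\C$.

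\smallskip
(1) \emph{Each connected component $Y$ of $Z_x$ contains a distinguished component $C_Y$ of the fixed set of $\lambda$.} Put
\[
\Sigma=x+\ker(\ad y|_{\p}),\qquad
\wt\Sigma=\{(v,kQ):\ v\in\Sigma\cap k\,\p^+\}.
\]
The map $\wt\Sigma\to\Sigma$ is proper, with fibre $Z_x$ over $x$. The action
\[
t\cdot(v,kQ)=\bigl(t^2\lambda(t)^{-1}v,\ \lambda(t)^{-1}kQ\bigr)
\]
contracts $\Sigma$ to $x$ as $t\to0$. Since $\p=[\kk,x]\oplus\ker(\ad y|_\p)$, the slice $\Sigma$ is transverse to the $\Kc$-orbits near $x$, and hence everywhere. It is therefore transverse to the equivariant map $\Kc\times_Q\p^+\to\p$, and $\wt\Sigma$ is smooth.

Over $\C$, a small $t>0$ carries any given compact subset of $\wt\Sigma$ into a neighbourhood which retracts onto $Z_x$. Applying this to paths and discs shows that $Z_x\subset\wt\Sigma$ is injective on $\pi_0$ and on $\pi_1$. Thus the component $\wt\Sigma_Y$ of $\wt\Sigma$ containing $Y$ meets $Z_x$ exactly in $Y$. Each of its points has a limit as $t\to0$, which is a fixed point in $Y$.

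By \cite{BB}, the points with limit in a given component of the fixed set form a locally closed bundle of affine spaces over that component. As $\wt\Sigma_Y$ is irreducible, exactly one of these bundles is dense and open. Let $C_Y$ be its base, a smooth projective variety.

If $Y$ is stable, then so is $C_Y$. Over $\C$, if $C_Y$ is simply connected, then so is a dense Zariski open subset of the manifold $\wt\Sigma_Y$, hence $\wt\Sigma_Y$ itself, and hence $Y$. It now suffices to prove the following.

\smallskip
(2) \emph{$C_Y$ is rationally connected, and has an $F$-point if it is stable.} Let
\[
\m=\bigoplus_j\bigl(\kk(4j)\oplus\p(4j+2)\bigr).
\]
This is the fixed algebra of $\theta\circ\Ad\lambda(\ii)$, so it is reductive. It contains our triple as an even triple, with $\m(0)=\kk(0)$ and $V=\p(2)$. The Lie algebra of $T$ is a Cartan subalgebra of $\m$.

The variety $C_Y$ lies in the orbit of a point $wQ$ under the centralizer of $\lambda$ in $\Kc$, for some $w$ normalizing $T$. This orbit is a flag variety $L/Q'$, and it meets $Z_x$ in $\{lQ':x\in lU\}$, where $U=V\cap w\p^+$.

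Order the roots $\alpha$ of $\m$ lexicographically, first by $\alpha(w\xi)/\ii$, then by $-\alpha(h)$, and then by a generic linear function. This defines a Borel subalgebra $\mathfrak b$ with $\mathfrak b\cap V=U$, and a Borel subgroup $B\subset Q'$ of $L$. The projection $L/B\to L/Q'$ has connected fibres. So the inverse image of $C_Y$ is a component of $X_U(x)\subset\B(x)$, which is stable if $C_Y$ is. Proposition \ref{pr:key} gives (2).
\end{proof}

It remains to prove Proposition \ref{pr:key}. Since $\B(x)$ is a product over the simple ideals of $\m$, we assume that $\m$ is simple.

\subsection{Orthogonal and symplectic algebras}
We combine (F1) with the induction on flags used by N.~Spaltenstein \cite{Sp}.

Let $E$ be a vector space over $F$ with a non-degenerate symmetric or skew form. Let $\lambda$ be a one-parameter group of isometries and $x$ a skew-adjoint endomorphism of weight $2$, both defined over $F$. Let $X$ be the variety of isotropic flags $E_1\subset\dots\subset E_n$, with $\dim E_i=i$ and $n=\lfloor\frac12\dim E\rfloor$, which are invariant under $x$ and $\lambda$. For orthogonal or symplectic $\m$, the variety $X$ consists of one or two copies of $\B(x)$. So the next lemma settles these cases.

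\begin{lemma}
Every irreducible component $C$ of $X$ is unirational over $\overline F$. If it is stable, it has an $F$-point.
\end{lemma}

\begin{proof}
Let $I$ be the group of isometries commuting with $x$. We first show that, over $\overline F$, it has finitely many orbits on $\PP(\ker x)$. Decompose $E$ orthogonally according to the sizes $k$ of the Jordan blocks, so that $\ker x=\bigoplus_kE^k$. Each $E^k$ carries a non-degenerate symmetric or skew form whose isometries extend to elements of $I$. For $j>k$, any linear map $E^k\to E^j$ extends to a map $s$ between the corresponding summands of $E$ which commutes with $x$. Its adjoint $s^*$ vanishes on $\ker x$, and $s-s^*$ lies in the Lie algebra of $I$. So $I$ moves any line of $\ker x$ into a single $E^k$, where there are at most two orbits of lines.

Let $R$ be the identity component of the centralizer of $\lambda$ in $I$. At a $\lambda$-fixed line $\ell$, the Lie algebra of $I$ maps onto $T_\ell(I\ell)$. Taking $\lambda$-invariants shows that $R\ell$ is open in the fixed set of $\lambda$ in $I\ell$. So $R$ has finitely many orbits on the $\lambda$-fixed lines of $\ker x$.

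We now use induction on $\dim E$, the case $\dim E\le1$ being trivial. The fibre of $X$ over a line $E_1=\ell$ is the corresponding variety $X_\ell$ for $\ell^\perp/\ell$. The image of $C$ in $\PP(\ker x)$ has a dense orbit $O=R\ell$. Thus $C$ is the closure of $R\,C'$ for an irreducible component $C'$ of $X_\ell$, and so is unirational.

More precisely, $C$ is birational to $R\times_{R'}C'$, where $R'\subset R_\ell$ is the stabilizer of $C'$. The finite covering $R/R'\to O$ is the normalization of $O$ in the function field of $C$. If $C$ is stable, this covering is therefore a homogeneous space defined over $F$, and by (F1) it has an $F$-point. That point consists of a line $\ell$ defined over $F$ and a stable irreducible component of $X_\ell$ contained in $C$. The induction hypothesis gives an $F$-point on this component.
\end{proof}

\subsection{Three lemmas}
Put $A=\pi_0(L_e)$, which is the usual component group of $e$ in the adjoint group. For a component $C$ of some $X_U$, let $A_C\subset A$ be its stabilizer.

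Write $x=le$ with $l\in L(\overline F)$. A stable component of $X_U(x)$ has the form $lC$. It is the twist of $C$ by the Galois cocycle $\gamma\mapsto l^{-1}\gamma(l)$, which takes values in the stabilizer of $C$ in $L_e$.

\begin{lemma}\label{le:PGL}
If $C$ is rationally connected and $A_C$ embeds in $\PGL_2(\C)$, then every such twist has an $F$-point.
\end{lemma}

\begin{proof}
Let $R\subset L_e$ be the stabilizer of $C$, so that $R/R^0=A_C$. By (F2), the generic fibre of $\PP^1\to\PP^1/A_C$ lifts to an $R$-torsor $\E_0$ over $\C(\PP^1/A_C)$. By (G), the twist of $C$ by $\E_0$ has a rational point. These data extend over a dense open set $\Omega\subset\PP^1/A_C$ above which $A_C$ acts freely.

Let $\E$ be any $R$-torsor over $F$. The twist of $\PP^1$ by $\E/R^0$ is a conic, and so is isomorphic to $\PP^1_F$ by (F1). It therefore has an $F$-point lying over some $t\in\Omega(F)$. This means that $\E/R^0\cong t^*\E_0/R^0$. By (F2) we have $\E\cong t^*\E_0$. The section over $\Omega$ pulls back to the required point.
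\end{proof}

The next lemma uses a graded form of Steinberg's variety of triples \cite{St}.

\begin{lemma}\label{le:pair}
Let $U,U'$ be any $B$-stable subspaces, and let $C\subset X_U$ and $C'\subset X_{U'}$ be components. If $A_C\cap A_{C'}=1$, then $C$ is rationally connected.
\end{lemma}

\begin{proof}
The variety $\{(v,lB,l'B):v\in lU\cap l'U'\}$ is a finite union of vector bundles, one over each $L$-orbit in $(L/B)^2$. These orbits are rational, so all its irreducible components are rational. Its open part over $V^0$ is $L\times_{L_e}(X_U\times X_{U'})$. By hypothesis, one component of this is $L\times_{L_e^0}(C\times C')$. So $L\times C\times C'$ maps onto a rational variety, with fibres isomorphic to the rational variety $L_e^0$. By (G) it is rationally connected, and hence so is $C$.
\end{proof}

\begin{lemma}\label{le:forget}
Let $C$ be a component of $X_U\subset\B(e)$. Let $X_U\to X_1\to\dots\to X_r$, with $r\geq 0$, be surjective maps of projective varieties whose fibres are projective spaces. If the image of $C$ in $X_r$ is rational or has dimension at most one, then $C$ is rationally connected.
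\end{lemma}

\begin{proof}
A curve dominated by $C$ is rational, because $H^1(C,\mathbb Q)=0$. The fibres are connected, so at each stage the image of $C$ is a union of fibres. Now apply (G) repeatedly.
\end{proof}

\subsection{The remaining algebras}
If $A=1$, which is always so for $\mathfrak{sl}_n$, then Proposition \ref{pr:key} follows from Lemmas \ref{le:PGL} and \ref{le:pair}.

Let $\m$ be exceptional; we use the tables of \cite[\S\S13.1, 13.3]{Ca}. If $|A|=2$, the non-trivial character of $A$ occurs in the Springer correspondence. So $A$ moves an irreducible component of the Springer fibre, and therefore moves a component $C'$ of $\B(e)$. Then $A_{C'}=1$, and the same two lemmas apply.

The even orbits with $|A|>2$ are listed below. The second column gives the nodes of weight $2$, in Bourbaki's numbering, and $S^k$ is the space of binary forms of degree $k$.
\[
\begin{array}{l|l|l|l}
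\text{orbit}&\text{nodes}&V&A\\ \hline
G_2(a_1)&2&S^3&S_3\\
F_4(a_3)&2&\C^2\otimes\mathrm{Sym}^2\C^3&S_4\\
D_4(a_1)\text{ in }E_6,\ E_7,\ E_8&4;\ \ 3;\ \ 7&\C^2\otimes\J,\quad\dim\J=9,\ 15,\ 27&S_3\\
E_7(a_5),\ E_8(a_6),\ E_8(b_5)&4,7;\ \ 4,7;\ \ 4,7,8&(\C^2\otimes\J)\oplus V',\quad\dim\J=9&S_3\\
E_8(b_6)&4,8&\Hom(\C^2\otimes\C^3,\C^4)\oplus(\C^4)^*&S_3\\
E_8(a_7)&5&\C^4\otimes\Lambda^2\C^5&S_5
\end{array}
\]
Here $\J$ is the complexified Jordan algebra of Hermitian $3\times3$ matrices over $\C$, $\mathbb H$ or $\mathbb O$. It is acted on by $\SL_3\times\SL_3$, $\SL_6$ or $E_6$, preserving the determinant. The form of the summand $V'$ will not matter.

Both $S_3$ and $S_4$ embed in $\PGL_2(\C)$. So, by Lemma \ref{le:PGL}, in the first five rows it is enough to show that each component $C$ of $\B(e)$ is rationally connected. For $G_2(a_1)$ this is clear, since $L/B=\PP^1$.

\smallskip
(i) \emph{The orbit $F_4(a_3)$.} Here $e$ is a pencil of conics with four distinct base points. A point of $L/B$ consists of a member $q$ of the pencil and a point $p$ on a line $\ell$. The only condition that $U$ can impose on the whole pencil, with $X_U$ non-empty, is to pass through $p$. The possible conditions on $q$ are to pass through $p$, to be tangent to $\ell$ at $p$, to be singular at $p$, and to contain $\ell$.

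If the last is imposed, there are finitely many pairs $(q,\ell)$, so $\dim C\le1$. Otherwise forget $\ell$ and then $q$. The fibres are projective spaces and the final image lies in $\PP^2$. In both cases Lemma \ref{le:forget} applies.

\smallskip
(ii) \emph{The third and fourth rows.} The component $(e_1,e_2)\in\C^2\otimes\J$ of $e$ defines a binary cubic $\det(se_1+te_2)$. Companion matrices show that the roots are distinct and have monodromy $S_3$ over $V^0$. So $A$ acts faithfully on them.

Choose a one-parameter subgroup of $\SL_3\times\SL_3$, $\SL_6$ or $E_6$ whose fixed space in $\J$ consists of the diagonal matrices. A general one in a maximal torus of the subgroup $(\C^*)^2$, $\SL_2^3$ or $\mathrm{Spin}_8$ fixing the diagonal will do. Let $\J_+$ be the sum of its non-negative weight spaces. Put $U'=(\C^2\otimes\J_+)\oplus V'$, where $V'=0$ in the third row. This is stable under a Borel subgroup, which we may take to be $B$. A general pencil in $\J$ is conjugate to a diagonal one, so $X_{U'}\ne\emptyset$.

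On $\J_+$, the determinant is the product of the diagonal entries. Hence each point of $X_{U'}$ orders the three roots, in a locally constant and equivariant way. So $A_{C'}=1$ for any component $C'$ of $X_{U'}$, and Lemma \ref{le:pair} applies.

\smallskip
(iii) \emph{The orbit $E_8(b_6)$.} By Kronecker's normal form for matrix pencils, a general map $\C^2\otimes\C^3\to\C^4$ is isomorphic to the multiplication $S^1\otimes S^2\to S^3$. So $e$ consists of this map and a linear form $c$ on $S^3$. A point of $L/B$ consists of a line $\langle u\rangle\subset S^1$ and complete flags $(W_j)$ in $S^2$ and $(D_j)$ in $S^3$. The variety $X_U$ is defined by conditions
\[
\Lambda_j:=uW_{a_j}+S^1W_{b_j}\subset D_j\quad(0\le j\le3),\qquad c(D_k)=0,
\]
where $a_j\ge b_j$, and both sequences are non-decreasing.

Forget $D_1,D_2,D_3$ in turn, retaining the conditions $\dim\Lambda_j\le j$ and $c(\Lambda_k)=0$. The fibre at stage $j$ consists of the hyperplanes of $D_{j+1}$ which contain $\Lambda_j$ and, if $j=k$, lie in $\ker c$. It is a non-empty projective space.

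The dimension of $uW_a+S^1W_b$ is constant except in four cases. It drops by one exactly when
\[
\begin{array}{ll}
(a,b)=(3,1):\ W_1\subset uS^1;\qquad&(a,b)=(2,1):\ S^1W_1\subset uW_2;\\
(a,b)=(3,2):\ W_2=uS^1;&(a,b)=(2,2):\ W_2\text{ has a common factor}.
\end{array}
\]
Each of the last three conditions confines $W_2$ to the conic of planes with a common factor. If one of them is imposed, forget $W_1$, on which all conditions are linear. The image then lies in a copy of $\PP^1\times\PP^1$. Otherwise, for fixed $u$, the conditions just require $W_2$ and $W_1$ to lie in given subspaces. We then forget $W_2$, followed by $W_1$, and the image lies in $\PP^1$. In both cases Lemma \ref{le:forget} applies.

\subsection{The orbit $E_8(a_7)$}
This case needs more work, since $S_5$ does not embed in $\PGL_2(\C)$. Write $V=\Hom(E,\Lambda^2W^*)$ with $\dim E=4$ and $\dim W=5$, and use $e$ to regard $E$ as a space of skew forms on $W$.

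The space $\PP(E)$ meets the Grassmannian of decomposable forms transversely in five points. By the uniform position principle, any four of them are independent and their monodromy over $V^0$ is $S_5$. So the finite group $L_e=A$ is identified with their permutation group.

A point of $L/B$ is a pair of complete flags $(E_i),(W_j)$. The variety $X_U$ is defined by a collection of conditions
\[
[i;j,k]:\qquad \omega(W_j,W_k)=0\ \text{ for all }\omega\in E_i\qquad(j<k).
\]
Let $E(W_1)\subset E$ consist of the forms with $W_1$ in their kernel, and $E(W_3)$ of those which vanish on $W_3\times W_3$. On $E(W_1)$, decomposability is one quadratic equation. On $E(W_3)$, it is the vanishing of the maximal minors of a $3\times2$ matrix of linear forms. Since the five points form a finite reduced scheme, we obtain:
\begin{enumerate}
\item[$(*)$] $\dim E(W_1)\le2$ and $\dim E(W_3)\le3$. In case of equality, these spaces contain exactly two, respectively three, of the five points.
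\end{enumerate}
Let $C$ be a component of $X_U$. There are two cases.

\smallskip
(a) \emph{$A_C$ is intransitive.} Then it lies in $S_4$ or $S_3\times S_2$, and so embeds in $\PGL_2(\C)$. By Lemma \ref{le:PGL}, we need only show that $C$ is rationally connected.

Define $U'$ by $[1;2,5]$, $[2;1,5]$ and $[3;2,3]$. To see that $X_{U'}\neq\emptyset$, take three of the five forms, $\omega_1,\omega_2,\omega_3$. The corresponding planes in $W^*$ meet pairwise in zero, since $\PP(E)$ contains no line of decomposable forms. As $\dim W=5$, we can therefore write $\omega_i=\alpha_i\wedge\beta_i$ with $\beta_1+\beta_2+\beta_3=0$. Now take
\[
E_i=\langle\omega_1,\dots,\omega_i\rangle,\quad W_3=\ker\beta_1\cap\ker\beta_2,\quad
W_2\subset W_3\cap\ker\alpha_1,\quad W_1\subset W_2\cap\ker\alpha_2 .
\]

By $(*)$, at every point of $X_{U'}$ the spaces $E_1,E_2,E_3$ contain exactly one, two and three of the five points. So the stabilizer $A_{C'}$ of a component fixes three points, and is trivial or generated by a transposition. As $A_C\neq S_5$, some translate of $C'$ has $A_C\cap A_{C'}=1$. Lemma \ref{le:pair} applies.

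\smallskip
(b) \emph{$A_C$ is transitive.} If one of the five points lay in $E(W_1)$ throughout $C$, then all five would, contrary to $(*)$. The same holds for $E(W_3)$. So at a general point of $C$, neither space contains a non-zero decomposable form. This has three consequences at such a point.
\begin{itemize}
\item $\dim E(W_1)\le1$, which excludes $[2;1,5]$ and $[3;1,4]$.
\item $\dim E(W_3)\le2$, which excludes $[3;2,3]$ and $[4;1,3]$.
\item No non-zero form in $E$ has $W_2$ in its kernel or vanishes on $W_4\times W_4$, since it would be decomposable. This excludes $[1;2,5]$, $[1;3,4]$ and $[2;2,4]$.
\end{itemize}
These seven conditions appear as reducibility criteria in M.~Bhargava's work on quintic rings \cite{Bh}. They are all the conditions with $i+j+k=8$. Hence every condition imposed by $U$ has $i+j+k\le7$.

\emph{A rational point.} For the moment, let $F\supset\C$ be any field and let $x\in V^0(F)$. The planes $W_2$ satisfying $[4;1,2]$ form a smooth linear section of codimension four of the Grassmannian, which is a del Pezzo surface of degree five. Such a surface has an $F$-point, by the theorem of Enriques and Swinnerton-Dyer \cite{SD}.

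Fix such a $W_2$ and any line $W_1\subset W_2$ defined over $F$. Now choose $E_1$, $W_4$, $E_2$, $W_3$, $E_3$, in this order, to satisfy
\begin{equation}\label{eq:order}
[1;1,5],\quad[1;2,4],\quad[2;1,4],\quad[2;2,3],\quad[3;1,3].
\end{equation}
These steps impose three linear equations on $E$, one on $W/W_2$, two on $E/E_1$, one on $W_4/W_2$ and one on $E/E_2$. So each is possible over $F$. The resulting flags satisfy every condition with $i+j+k\le7$, and give an $F$-point of $X_U(x)$.

Apply this to the generic point of $V$. The generic fibre of $L\times_BU\to V$ is connected and has a rational point, so it is geometrically connected. Thus $X_U=C$, and the point just constructed lies on the required component.

\emph{Rational connectedness.} Now let $(E_i),(W_j)$ be the flags fixed by $B$. The inverse image $\wt U$ of $C$ in $L$ is irreducible. It can be identified with the variety of tuples $(v,p_1,\dots,p_4)$, where $v\in U\cap V^0$ and $p_1,\dots,p_4\in\PP(E)$ are four distinct points at which $v$ is decomposable. It suffices to show that $\wt U$ is rational.

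The space $V_1=\Hom(E,\Lambda^2(W/W_2)^*)$ has dimension $12$ and lies in $U$. The class of $v$ in $U/V_1$ records the values of the forms $v(p)$ on $W_2\times W$.

Suppose that $[4;1,2]$ is not imposed. At a general point of $\wt U$, some $v(p_i)$ is non-zero on $W_2\times W_2$; by irreducibility and symmetry, all four are. By the Pl\"ucker relations, such a decomposable form is determined by its values on $W_2\times W$. So the map $\wt U\to U/V_1\times\PP(E)^4$ is generically injective. The dimensions agree, so it is birational.

Suppose that $[4;1,2]$ is imposed. The class of $v$ is then a map $W_2\otimes(W/W_2)\to E^*$. The linear algebra in \eqref{eq:order} shows that every isomorphism class of such maps occurs in $U/V_1$. So for general $v$ it is the multiplication $S^1\otimes S^2\to S^3$.

For such $v$, the form $v(p)$ is decomposable if and only if its kernel contains a line $\ell\subset W_2$ and its Pfaffian on $W/\ell$ vanishes. The first condition says that $p$ annihilates $\ell S^2$, so $p$ and $\ell$ determine each other. The second is a non-trivial linear condition on the $V_1$-component of $v$, evaluated at $p$. As the $p_i$ are independent, we obtain a rational map $\wt U\dashrightarrow U/V_1\times\PP(W_2)^4$ whose fibres are open subsets of linear spaces of dimension $8$. Comparing dimensions shows that it is dominant, so $\wt U$ is again rational.

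This completes the proof of Proposition \ref{pr:key}, and so of Theorems \ref{th:alg} and \ref{th:main}. \qed

\begin{thebibliography}{99}

\bibitem{Bh} M.~Bhargava, \emph{The density of discriminants of quintic rings and fields}, Ann. of Math. \textbf{172} (2010), 1559--1591.

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{Bu} F.~E.~Burstall, \emph{A twistor description of harmonic maps of a $2$-sphere into a Grassmannian}, Math. Ann. \textbf{274} (1986), 61--74.

\bibitem{BR} F.~E.~Burstall and J.~H.~Rawnsley, \emph{Twistor theory for Riemannian symmetric spaces}, Lecture Notes in Math. 1424, Springer, 1990.

\bibitem{Ca} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{CPS} N.~Correia, R.~Pacheco and M.~Svensson, \emph{Harmonic surfaces in the Cayley plane}, arXiv:1905.08353.

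\bibitem{De} O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem{DLP} C.~De Concini, G.~Lusztig and C.~Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1} (1988), 15--34.

\bibitem{DM} C.~De Concini and A.~Maffei, \emph{Paving Springer fibers for $E_7$}, preprint, 2022.

\bibitem{DPW} J.~Dorfmeister, F.~Pedit and H.~Wu, \emph{Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. \textbf{6} (1998), 633--668.

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{KR} B.~Kostant and S.~Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem{Ra} J.~H.~Rawnsley, \emph{$f$-structures, $f$-twistor spaces and harmonic maps}, in: Geometry Seminar ``Luigi Bianchi'' II, Lecture Notes in Math. 1164, Springer, 1985.

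\bibitem{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem{Sp} N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem{St} R.~Steinberg, \emph{On the desingularization of the unipotent variety}, Invent. Math. \textbf{36} (1976), 209--224.

\bibitem{SW1} M.~Svensson and J.~C.~Wood, \emph{New constructions of twistor lifts for harmonic maps}, Manuscripta Math. \textbf{144} (2014), 457--502.

\bibitem{SW2} M.~Svensson and J.~C.~Wood, \emph{Harmonic maps into the exceptional symmetric space $G_2/\SO(4)$}, J. London Math. Soc. \textbf{91} (2015), 291--319.

\bibitem{SD} H.~P.~F.~Swinnerton-Dyer, \emph{Rational points on del Pezzo surfaces of degree $5$}, in: Algebraic Geometry, Oslo 1970, Wolters-Noordhoff, 1972, 287--290.

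\bibitem{Xue} K.~Xue, \emph{Affine pavings of Hessenberg ideal fibers}, arXiv:2007.08712.

\end{thebibliography}

\end{document}
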